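\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\title{\bf Exact Multicut Relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ and $H$ be graphs on a common vertex set, whose edges are called {\em supply edges} and {\em demands}, respectively. A {\em flow circuit} is a circuit of $G+H$ with exactly one demand, and a {\em multicut} is an edge set that meets all flow circuits. The pair $(G,H)$ is {\em exact} if, for all nonnegative weights, the minimum weight of a multicut equals the maximum value of a fractional packing of flow circuits. By Hu's theorem of 1963, every pair with two demands is exact. In 2020 Lange posed the problem of characterizing exact pairs by forbidden minors, and found three kinds of obstructions: odd stars, odd circuits, and the split $K_5$. In this paper we solve the problem for three commodities, where there turn out to be exactly two obstructions, and for all cactus supply graphs. For arbitrary pairs we show that any further obstruction would give a minimally nonideal clutter with a fat core on at least $12$ elements. Only three fat cores are known, none with more than $10$ elements. So Lange's list is complete if there are no others; we do not remove this hypothesis in the general case.

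\vskip 3mm
\noindent {\bf MSC 2020 subject classification.} Primary: 90C27, 05C21, 05C83.

\noindent {\bf Key words.} Multiflow, multicut, ideal clutter, forbidden minor, correlation clustering.
\end{abstract}

\section{Introduction}

The max-flow min-cut theorem of Ford and Fulkerson \cite{FF} holds in every network, and Hu \cite{Hu} showed that it survives for two commodities in undirected graphs if flows may be fractional. With three commodities the situation changes: the min-max relation fails already in a claw, and the minimum multicut problem becomes $NP$-hard \cite{DJ}. The linear program behind the relation is nevertheless the standard relaxation of multicut and of correlation clustering \cite{De}, so it is natural to ask in which networks it is exact. This question is the subject of the present paper.

Let us first fix our terminology. A {\em pair} $(G,H)$ consists of two loopless graphs $G=(V,E)$ and $H=(V,F)$, possibly with parallel edges. Members of $E$ are {\em supply edges} and members of $F$ are {\em demands}. Paths, adjacency and connectivity refer to $G$ unless otherwise stated. A {\em flow circuit} is a circuit of $G+H$ containing exactly one demand. Let $c:E\cup F\rightarrow \mathbb Z_+$ give the capacity of each supply edge and an upper bound on each commodity. A {\em multiflow} assigns nonnegative reals to the flow circuits so that those through each edge $e$ receive at most $c(e)$ in total; its {\em value} is the sum of these reals. A {\em multicut} is a subset of $E\cup F$ that meets every flow circuit. We call $(G,H)$ {\em exact} if the maximum value of a multiflow equals the minimum weight of a multicut for every $c$. Regarding supply edges as positive and demands as negative, exact pairs are the {\em flow-partitionable} signed graphs of Lange \cite{La}.

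A {\em minor} of a pair arises by deleting vertices and edges of either kind, contracting supply edges, and discarding loops. Minors of exact pairs are exact. The following pairs are not exact \cite{La}.
\begin{itemize}
\item The {\em odd star} $S_k$, for odd $k\ge 3$: the supply graph is $K_{1,k}$, and the demands form a circuit through its $k$ leaves.
\item The {\em odd circuit} $O_k$, for odd $k\ge 5$: the supply graph is a circuit of length $k$, and the demands join its vertices at distance two.
\item The {\em split $K_5$}, denoted by $W$: the vertices are $p_1,p_2,q_1,q_2,u,v$, the supply edges are $p_iq_j$, $up_i$ and $vq_j$ for $i,j=1,2$, and the demands are $p_1p_2$, $q_1q_2$ and $uv$.
\end{itemize}
The pair $W$ is also known as the bad $K_4$ pair, an obstruction to the sufficiency of the cut condition \cite{CFW}.

The corresponding problem for partitions into two classes was solved by Guenin \cite{Gu}, the only obstruction being the odd $K_5$. For integral flows, Seymour \cite{Se} characterized the two-commodity networks with the min-max property, Ding, Tao, Yang and Zang \cite{DT} described their structure and gave an algorithm, and Cornaz \cite{Co} raised the question for any number of commodities. As for exactness, Chopra \cite{Ch} proved it when $G+H$ is series-parallel. Lange \cite{La} stated the characterization of all exact pairs as an open problem and settled two cases.

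\begin{theorem}[Lange \cite{La}]\label{Lange}
If $G$ is a tree, then $(G,H)$ is exact if and only if it has no odd star minor. If $G$ is a circuit, then $(G,H)$ is exact if and only if it has no odd circuit minor.
\end{theorem}

Our first result determines how far Hu's theorem extends to three commodities, with no restriction on $G$. It also extends Theorem \ref{Lange} to {\em cacti}, the graphs in which every edge lies on at most one circuit.

\begin{theorem}\label{main}
(i) A pair with at most three demands is exact if and only if it has neither $S_3$ nor $W$ as a minor.

(ii) If $G$ is a cactus, then $(G,H)$ is exact if and only if it has no odd star and no odd circuit as a minor.
\end{theorem}

Our second result concerns all pairs. It refers to the {\em fat} cores of minimally nonideal clutters, whose definition is recalled in Section 3. Only three are known \cite{CGT,La}: the lines of the Fano plane, on $7$ elements, and the triangles of $K_5$ and the minimum covers of its odd circuits, each on $10$ elements.

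\begin{theorem}\label{general}
Suppose that some pair is not exact and has no odd star, odd circuit or $W$ as a minor. Then there is a minimally nonideal clutter with a fat core on at least $12$ elements. In particular, if the three known fat cores are the only ones, then a pair is exact if and only if it has none of these minors.
\end{theorem}

Lange \cite{La} showed that a further minimal obstruction would give an unknown fat core, provided its fractional vertex is nonzero on some demand. The case in which that vertex vanishes on all demands, as it does for odd stars and odd circuits, was left open; Theorem \ref{general} covers both cases. We stress that we do not exclude fat obstructions with four or more demands, so the general problem is reduced here, and not settled.

Two of our devices have analogues in the treatment of biflows in \cite{DT}. One is to force a structure by examining, under an excluded minor, the pieces attached at one or two vertices. The other is to exchange segments between paths that meet. We combine them with Lehman's theorem \cite{Le}. The idea of comparing three minimum covers through one edge, and of linking their three mates in pairs, comes from Schrijver's proof \cite{Sc} of Guenin's theorem. That proof relies on symmetric differences of cuts and on contracting negative edges, neither of which is available for multicuts.

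In Section 2 we describe the structure forced by an odd cycle of demand paths of length two. In Section 3 we review Lehman's theorem and prove three lemmas on minimal counterexamples. Section 4 deals with cores that are not fat, and Sections 5 and 6 deal with fat cores. The two theorems are proved at the end of Section 6.

\section{Structural Description}

A vertex set is {\em connected} if it induces a connected subgraph of $G$. Two disjoint vertex sets are {\em adjacent} if a supply edge joins them. We shall find odd stars by the following observation.

\begin{lemma}\label{ring}
Let $L_0,L_1,\ldots,L_k$, $k\ge 3$, be disjoint connected sets such that $L_0$ is adjacent to all the others. Suppose there is a demand between $L_i$ and $L_{i+1}$ for $1\le i<k$, and one between $L_k$ and $L_1$. If $k$ is odd, or if $L_k$ and $L_1$ are adjacent, then $(G,H)$ has an odd star minor.
\end{lemma}

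{\bf Proof.} If $k$ is even, merge $L_k$ with $L_1$. Then contract each set to a vertex. \qed

\medskip
We refer to $L_0$ as the {\em center} and to the other sets as the {\em leaves}.

An {\em elbow} is a path $(p,v,b)$ of length two in $G$ such that $pb$ is a demand; its {\em middle} is $v$. The {\em elbow graph} $\Gamma$ has vertex set $E$, two supply edges being adjacent in $\Gamma$ if they form an elbow. A supply edge is {\em exceptional} if it is parallel to a demand.

\begin{theorem}\label{elbow}
Suppose $(G,H)$ has at most one exceptional edge. If its elbow graph is not bipartite, then $(G,H)$ has an odd star or an odd circuit as a minor.
\end{theorem}

{\bf Proof.} Assume that there is no odd star minor. Delete all supply edges outside a shortest odd cycle of $\Gamma$, and then all vertices incident with no supply edge. Now $G$ is connected and $\Gamma$ is an odd cycle. Parallel edges would be nonadjacent in $\Gamma$ and have the same neighbors, which cannot happen in an odd cycle. Hence

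\medskip
(1) $G$ is simple, each supply edge lies in exactly two elbows, and $\Gamma$ has no $4$-cycle.

\medskip
We shall use repeatedly that {\em every} path of length two between the ends of a demand is an elbow.

\medskip
(2) Let $R$ be a path with ends $a$ and $a'$ that avoids a vertex set $U$. If an elbow avoiding $U$ contains an edge of $R$, then there are disjoint, adjacent, connected sets $L\ni a$ and $L'\ni a'$ in $R$ together with this elbow, with a demand between them.

\medskip
Let the elbow be $(p,q,z)$ with $pq$ on $R$. If $z$ is on $R$, split $R$ at an edge between $p$ and $z$. Otherwise split $R$ at $pq$ and add $z$ to the piece containing $q$. So (2) holds.

\medskip
(3) $G$ is $2$-connected.

\medskip
Assume that $v$ is a cut vertex. If $G-v$ has no edges, then $(G,H)$ contains an odd star by (1). So let $D$ be a component of $G-v$ that has an edge, and let $E_D$ be the set of supply edges with an end in $D$. Take a maximal subpath of $\Gamma$ outside $E_D$. Its two neighbors on $\Gamma$ are distinct, as $|E_D|\ge 2$. An elbow that meets two components of $G-v$ has middle $v$, so these neighbors are edges $va$ and $va'$ with $a\ne a'$ in $D$. Following the subpath and taking shortcuts, we obtain distinct components $D_1,\ldots,D_j$ of $G-v$ other than $D$, with $j\ge 1$, such that consecutive terms of $a',D_1,\ldots,D_j,a$ are joined by demands.

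Let $pq$ be an edge of an $a$-$a'$ path in $D$. If both elbows through $pq$ contained $v$, they would be $(v,p,q)$ and $(p,q,v)$, and both $vp$ and $vq$ would be exceptional. So (2) applies with $U=\{v\}$ and gives sets $L\ni a$ and $L'\ni a'$ in $D$. Lemma \ref{ring}, with center $\{v\}$ and leaves $L',D_1,\ldots,D_j,L$, yields an odd star. This contradiction proves (3).

\medskip
(4) The two elbows through any supply edge have different middles.

\medskip
Suppose that $(u,v,b)$ and $(u,v,b')$ are elbows with $b\ne b'$. By symmetry, we may assume that neither $ub$ nor $vb$ is an exceptional edge. Thus $ub$ is not a supply edge and $vb$ is not a demand.

Assume first that $G-\{u,v\}$ contains a $b$-$b'$ path, and let $bp$ be its first edge. If some elbow through $bp$ avoids $\{u,v\}$, then (2) gives two sets which, together with $\{u\}$, are the leaves of an $S_3$ with center $\{v\}$. So both elbows through $bp$ meet $\{u,v\}$. Neither $(u,b,p)$ nor $(b,p,v)$ is an elbow, so they are $(v,b,p)$ and $(b,p,u)$. Then $(p,u,v)$ is an elbow as well, and $uv,vb,bp,pu$ form a $4$-cycle in $\Gamma$, contradicting (1).

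Hence $b$ and $b'$ lie in different components of $G-\{u,v\}$. Following the path $\Gamma-uv$ from $vb$ to $vb'$, we find distinct components $D_1,\ldots,D_j$ of $G-\{u,v\}$, with $b\in D_1$ and $b'\in D_j$, such that consecutive ones are joined by demands. By (3), each of them is adjacent to both $u$ and $v$. Now Lemma \ref{ring} applies with center $\{v\}$ and leaves $\{u\},D_1,\ldots,D_j$. So (4) is established.

\medskip
By (4), the elbows with middle $v$ partition the edges at $v$ into pairs. If all vertices have degree two, then $G$ is a circuit of odd length. It is not a triangle, since then all three edges would be exceptional, and so we have an odd circuit. It remains to derive a contradiction when some vertex has degree at least four.

Say that an elbow $(p,v,b)$ is {\em spanned} by a component $K$ of $G-\{p,v,b\}$ if $K$ is adjacent to each of $p$, $v$ and $b$.

\medskip
(5) Some elbow is spanned.

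\medskip
Take an elbow $(p,v,b)$ whose middle has a third neighbor, and let $K$ be the component of $G-\{p,v,b\}$ containing that neighbor. We may assume that $K$ is not adjacent to $b$, so that $G-\{v,p\}$ is disconnected. As $\Gamma-vp$ is connected, there is an elbow $(z,w,z')$ with $w\in\{v,p\}$ and with $z,z'$ in different components of $G-\{v,p\}$. By (3), both of these components are adjacent to the other vertex $w'$ of $\{v,p\}$. So $(z,w,z')$ is spanned by the component containing $w'$, which proves (5).

\medskip
Choose a spanned elbow $(p,v,b)$, if possible one with no exceptional edge, and let $K$ span it. Call the end $p$ {\em good} if there is an elbow $(p,k,z)$ with $k,z\in K$, and similarly for $b$.

\medskip
(6) Suppose $p$ is not good. If $k\in K$ is a neighbor of $p$, and $(k,p,w)$ is the elbow through $kp$ with middle $p$, then $w\notin K\cup\{v,b\}$. The same holds with $p$ and $b$ interchanged.

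\medskip
To justify this, note that the other elbow through $kp$ is $(p,k,z)$ with $z\in\{v,b\}$. If $w=z$, then both $pz$ and $kz$ are exceptional. If $(z,w)=(v,b)$, then both $pv$ and $pb$ are exceptional. If $(z,w)=(b,v)$, then $(k,b,v)$ is an elbow, and $vp,pk,kb,bv$ form a $4$-cycle in $\Gamma$. So $w\notin\{v,b\}$.

Assume that $w\in K$. Then there is an elbow $(p,w,z')$ with $z'\in\{v,b\}$. If $z'=z$, then $(k,z,w)$ is an elbow, and $pk,kz,zw,wp$ form a $4$-cycle. If $z'\ne z$, then $pv$ is exceptional. In this case $(k,p,w)$ has no exceptional edge and is spanned by the component containing $v$ and $b$, contrary to our choice. So (6) holds.

\medskip
Let $L_p=\{p\}$ if $p$ is good, and let $L_p=\{p,w\}$ with $w$ as in (6) otherwise. Define $L_b$ likewise. Each of these connected sets avoids $K\cup\{v\}$ and is joined to $K$ by a demand.

They are disjoint if $p$ or $b$ is good. If neither is good, we may assume that $vb$ is not exceptional. For a neighbor $k\in K$ of $b$, the path $(b,k,p)$ is then an elbow, and we use this same $k$ to define both sets. If they shared the vertex $w$, then $(p,w,b)$ would be an elbow and $pk,kb,bw,wp$ would form a $4$-cycle. So they are disjoint in this case too. Therefore $L_p,L_b,K$ are the leaves of an $S_3$ with center $\{v\}$, a contradiction. \qed

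\section{Critical Pairs}

A {\em demand path} is a path of $G$ joining the ends of a demand. Put
\[
P(G,H)=\{z\in\mathbb R_+^E:\ z(Q)\ge 1 \mbox{ for every demand path } Q\}.
\]
We call $(G,H)$ {\em ideal} if this polyhedron is integral, and {\em critical} if it is not ideal but all its proper minors are. A critical pair has no parallel demands.

Bounds on the commodities can be turned into capacities in the usual way. For each demand $st$, add a new vertex $s'$ and a supply edge $s's$, and replace the demand by $s't$. The flow circuits of the old pair correspond to the demand paths of the new one. By linear programming duality, the old pair is exact if and only if the new pair is ideal. Every vertex of $S_k$, $O_k$ and $W$ is incident with at least three edges, whereas $s'$ is incident with only two. So the construction creates no new minor of these kinds. It also preserves the number of demands and takes cacti to cacti. Consequently,

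\medskip
(3.1) every pair that is not exact gives rise to a critical pair with no more demands, whose supply graph is a cactus if the original one is, and each of whose $S_k$, $O_k$ and $W$ minors is a minor of the original pair.

\medskip
The inclusionwise minimal demand paths of a critical pair form a minimally nonideal clutter on $E$. A {\em cover} of a clutter is a set meeting all its members. A {\em delta} is a clutter with members $\{e_1,\ldots,e_{n-1}\}$ and $\{e_0,e_i\}$ for $1\le i<n$. We need the following theorem; see also Seymour \cite{Se2}.

\begin{theorem}[Lehman \cite{Le}]\label{Lehman}
Consider a minimally nonideal clutter on $n$ elements that is not a delta with $n\ge 4$. Let $r$ and $s$ be the minimum sizes of a member and of a cover. Then $d:=rs-n\ge 1$, and there are exactly $n$ members $C_1,\ldots,C_n$ of size $r$ and exactly $n$ covers $B_1,\ldots,B_n$ of size $s$. They can be indexed so that
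\begin{itemize}
\item[(i)] $|C_i\cap B_i|=d+1$, and $|C_i\cap B_j|=1$ for $i\ne j$;
\item[(ii)] each element lies in exactly $r$ of the sets $C_i$; and
\item[(iii)] for elements $e$ and $f$, the number of indices $i$ with $e\in C_i$ and $f\in B_i$ is $d+1$ if $e=f$, and $1$ otherwise.
\end{itemize}
\end{theorem}

The family $\{C_1,\ldots,C_n\}$ is the {\em core}; it is {\em fat} if $d\ge 2$. By (i), we have $d<r$ and $d<s$, and the incidence vectors of $C_1,\ldots,C_n$ are linearly independent.

As noted by Lange \cite{La}, deltas with $n\ge 4$ do not arise here. Indeed, in such a delta each edge of the path $\{e_1,\ldots,e_{n-1}\}$ would have exactly one end on $e_0=xy$, so this path would contain a subpath $(x,w,y)$. The member $\{e_0,xw\}$ would make $wy$ a demand, contrary to the minimality of the member $\{e_0,wy\}$.

From now on $(G,H)$ is a critical pair, and we use the notation of Theorem \ref{Lehman}. We call $C_1,\ldots,C_n$ the {\em rows}. Every demand path has at least $r$ edges, and the rows are those with exactly $r$. The {\em demand of a row} is the demand joining its ends. For vertices $u,v$ on a row $C$, let $C[u,v]$ be the subpath between them.

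\begin{lemma}\label{uncross}
Let $C$ and $C'$ be distinct rows.
\begin{itemize}
\item[(i)] If $u,v$ lie on both and $C[u,v]\ne C'[u,v]$, then $C$ and $C'$ have the same demand and coincide outside these subpaths.
\item[(ii)] If they have different demands and exactly one common edge, then their only common vertices are the ends of this edge.
\item[(iii)] If they have the same demand and exactly one common edge, then it is the first edge of both or the last edge of both, when they are traversed from the same end.
\end{itemize}
\end{lemma}

{\bf Proof.} (i) Rows are shortest paths, so the two subpaths have the same length. Exchanging them gives two walks of length $r$ between the ends of demands, and hence two rows $D,D'$ with $\chi^D+\chi^{D'}=\chi^C+\chi^{C'}$. Here $D\ne C$ arises from $C$. Linear independence forces $D=C'$, as desired.

(ii) By (i), the intersection of $C$ and $C'$ is a path.

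(iii) Both rows traverse the common edge in the same direction. If it were neither first nor last, they would differ both before and after it, contradicting (i). \qed

\begin{lemma}\label{many}
If $d\ge 2$, then every demand has at least $r\ge 3$ rows.
\end{lemma}

{\bf Proof.} Let $I$ index the rows of a demand $h$, and assume that $|I|<r$. Since $(r-1)s=n+d-s<n$, some edge $f$ lies in no $B_i$ with $i\in I$. The vector $\frac1r{\bf 1}$ belongs to the integral polyhedron $P(G,H-h)$, so it dominates a convex combination of integral points of this polyhedron. It has sum $1$ on each row $C_j$ with $j\notin I$, and every edge lies on such a row. Hence it equals the combination, and one of the integral points $z$ satisfies $z(f)\ge 1$ and $z(C_j)=1$ for all $j\notin I$.

Put $y_i=z(C_i)-1\ge -1$ for $i\in I$, and $\sigma=\sum_{i\in I}y_i$. Then
\[
z=\frac{d-\sigma}{dr}\,{\bf 1}+\frac1d\sum_{i\in I}y_i\,\chi^{B_i},
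\]
because both sides have the same sum on every row. From $z(f)\ge 1$ we get $\sigma\le -d(r-1)$. Thus $|I|\ge d(r-1)\ge r$, a contradiction. \qed

\medskip
Fix a supply edge $e=xy$. A row $C_i$ is {\em principal} at $e$ if $e\in C_i\cap B_i$. By Theorem \ref{Lehman}(iii), there are $d+1$ principal rows at $e$, and any two of them satisfy
\[
C_i\cap C_j=B_i\cap B_j=C_i\cap B_j=\{e\}
\]
as edge sets. Since $B_i$ is a minimal cover, each of its edges joins two different components of $G-B_i$. The ends of each demand also lie in different components.

For a principal row $C_i$ and a vertex $v$, put $\eps_i(v)=0$ if $v$ lies in the component of $G-B_i$ containing $x$, put $\eps_i(v)=1$ if it lies in the one containing $y$, and put $\eps_i(v)=*$ otherwise. Let $A_i$ and $Z_i$ be the two subpaths of $C_i-e$, with $x\in A_i$ and $y\in Z_i$. Let $s_i\in A_i$ and $t_i\in Z_i$ be the ends of $C_i$. Then

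\medskip
(3.2) for distinct principal rows $C_i$ and $C_j$, we have $\eps_j=0$ on $A_i$ and $\eps_j=1$ on $Z_i$.

\medskip
Given such a pair of rows, call the edges of $B_i-e$ and $B_j-e$ {\em colored}, with colors $i$ and $j$. An {\em $ij$-cell} is the vertex set of a component of $G-(B_i\cup B_j)$. Both $\eps_i$ and $\eps_j$ are constant on it. A row avoiding $e$ has exactly one edge of each color. So it passes through three distinct cells, which we call its two {\em end cells} and its {\em middle cell}.

\begin{lemma}\label{chain}
Let $C_i$ and $C_j$ be distinct principal rows at $e$. There is a sequence of colored edges, starting on $C_i$ and ending on $C_j$, in which any two consecutive edges are the colored edges of a row avoiding $e$.
\end{lemma}

{\bf Proof.} Form a bipartite multigraph on the colored edges, in which each row avoiding $e$ joins its two colored edges. The rows through $e$ other than $C_i$ and $C_j$ have no colored edge. The row $C_i$ has $d$ colored edges, all of color $i$, and similarly for $C_j$. So the colored edges on $C_i\cup C_j$ have degree $r-1$ in the multigraph, and all others have degree $r$.

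Take a component containing $m\ge 1$ edges of $C_i$. If it contained no edge of $C_j$, then comparing the degree sums of its two color classes would show that $r$ divides $m$. But $m\le d<r$. \qed

\section{Obstructions I}

In this section we determine all critical pairs whose core is not fat. There is no restriction on the number of demands.

\begin{theorem}\label{thin}
A critical pair with $d=1$ has an odd star or an odd circuit as a minor.
\end{theorem}

{\bf Proof.} Take any supply edge $e$, with principal rows $C_1$ and $C_2$, and contract each $12$-cell to a vertex. The remaining supply edges are $e$ and the colored edges. Since $B_1$ and $B_2$ are covers, no demand becomes a loop, and every demand path avoiding $e$ contains both colors. Hence no edge other than $e$ is exceptional.

Each row avoiding $e$ becomes an elbow. As $d=1$, each $C_i$ has just one colored edge $f_i$, so $C_i$ becomes an elbow formed by $e$ and $f_i$. Lemma \ref{chain} gives a walk from $f_1$ to $f_2$ in the elbow graph. Its length is odd because the colors alternate. Together with $e$ it forms a closed walk of odd length. So Theorem \ref{elbow} applies. \qed

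\section{Obstructions II}

In this section and the next we consider critical pairs with $d\ge 2$ and at most three demands. Here we assume that

\medskip
(5.1) some edge $e=xy$ has principal rows $C_1,C_2,C_3$ with three different demands.

\medskip
These are then all the demands. By Lemma \ref{uncross}(ii), the union $T=C_1\cup C_2\cup C_3$ is a tree in which any two of the rows meet only in $x$ and $y$. Call an $ij$-cell {\em mixed} if $\{\eps_i,\eps_j\}=\{0,1\}$ on it.

\begin{lemma}\label{link}
For distinct $i,j\in\{1,2,3\}$, some mixed $ij$-cell meets both $C_i$ and $C_j$.
\end{lemma}

{\bf Proof.} Suppose not, say for $\{i,j\}=\{1,2\}$. The ends of a colored edge agree in one of $\eps_1,\eps_2$, and in the other they are neither both $0$ nor both $1$. So at most one end lies in a mixed cell, and if none does, then $\eps_1$ or $\eps_2$ takes the value $*$ at some end.

Put a colored edge in {\em class $1$} if it has an end in a mixed cell that meets $C_1$. Also put it in class $1$ if it has no end in a mixed cell and has an end with $\eps_1=*$. Put all other colored edges in {\em class $2$}.

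A row with demand $s_1t_1$ meets only two components of $G-B_2$. By (3.2), therefore, $\eps_2\in\{0,1\}$ along it. Similarly, $\eps_1\in\{0,1\}$ along every row with demand $s_2t_2$. It follows that

\medskip
(1) for $k=1,2$, a colored edge on a row with demand $s_kt_k$ is in class $k$, unless it has an end in a mixed cell that does not meet $C_k$.

\medskip
In particular, the colored edges of $C_k$ are in class $k$. By Lemma \ref{chain}, some row $C$ avoiding $e$ has one colored edge in each class. Its middle cell is not mixed, for otherwise that cell would determine the class of both edges.

The demand of $C$ is not $s_3t_3$. Indeed, $(\eps_1,\eps_2)$ equals $(0,0)$ at $s_3$ and $(1,1)$ at $t_3$, which would force a mixed middle cell. So the demand is $s_kt_k$ with $k=1$ or $2$, and both end cells of $C$ meet $C_k$. By (1), both colored edges of $C$ are in class $k$, a contradiction. \qed

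\begin{theorem}\label{fat1}
Under (5.1), a critical pair with three demands has $S_3$ or $W$ as a minor.
\end{theorem}

{\bf Proof.} For each pair of indices choose a cell as in Lemma \ref{link}, and write $i\rightarrow j$ if $\eps_i=0$ and $\eps_j=1$ on it. This defines a tournament on $\{1,2,3\}$. If $i\rightarrow j$, then by (3.2) the cell avoids $A_i$, $Z_j$, $x$, $y$ and the third row. So it contains a path $R_{ij}$ from $Z_i-y$ to $A_j-x$ with no internal vertex on $T$. In particular, $t_i\ne y$ and $s_j\ne x$. Observe that

\medskip
(1) if $i\rightarrow j\rightarrow k$, then $R_{ij}$ and $R_{jk}$ are disjoint,

\medskip
\noindent because $\eps_j=1$ on the former and $\eps_j=0$ on the latter. We distinguish between two cases.

\medskip
{\bf Case 1.} The tournament is cyclic. For its three arcs $i\rightarrow j$, the sets
\[
(Z_i-y)\cup R_{ij}\cup(A_j-x)
\]
are connected, and they are disjoint by (1). Each of them is adjacent to $\{x,y\}$ and contains $t_i$ and $s_j$. So they are the leaves of an $S_3$ with center $\{x,y\}$.

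\medskip
{\bf Case 2.} The tournament is transitive, say $1\rightarrow2\rightarrow3$ and $1\rightarrow3$. Writing $R^\circ$ for the set of internal vertices of a path $R$, put
\[
\begin{array}{lll}
P_1=A_1,\qquad & P_2=(Z_1-y)\cup R_{12}^\circ,\qquad & U=A_2-x,\\[2pt]
Q_1=Z_3, & Q_2=(A_3-x)\cup R_{23}^\circ, & U'=Z_2-y.
\end{array}
\]
These six sets are connected, and they are disjoint by (1). The path $R_{13}$ contains a subpath from $P_2$ to $Q_2$ with no internal vertex in any of them. Add the internal vertices of this subpath to $P_2$.

Now each $P_i$ is adjacent to each $Q_j$, the set $U$ is adjacent to $P_1$ and $P_2$, and $U'$ is adjacent to $Q_1$ and $Q_2$. The three demands join $P_1$ to $P_2$, $U$ to $U'$, and $Q_1$ to $Q_2$. So $W$ is a minor. \qed

\section{Obstructions III}

We turn to the remaining case, in which

\medskip
(6.1) at every edge, the principal rows have at most two different demands.

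\begin{theorem}\label{fat2}
Under (6.1), a critical pair with $d\ge 2$ and at most three demands has $S_3$ or $W$ as a minor.
\end{theorem}

{\bf Proof.} At each edge $e$, at least $d$ of the $d+1$ principal rows share their demand with another principal row. By Lemma \ref{uncross}(iii), $e$ is an end edge of each of these. The $n$ rows have $2n$ end edges in all, counted with multiplicity, so $dn\le 2n$. Thus equality holds throughout, which means that

\medskip
(1) $d=2$, and every row is principal at both of its end edges. At each edge $e$, two principal rows have the same demand and have $e$ as an end edge, while the third has a different demand and does not have $e$ as an end edge.

\medskip
Fix $e=xy$. Let $C_1$ and $C_2$ be the principal rows with a common demand, say $xt$, and let $C_3$ be the third. For $i=1,2$, the set $C_i\cap B_i$ consists of $e$, the last edge of $C_i$, and one edge between them. Deleting these three edges splits $C_i$ into $x$, a path $N_i$ containing $y$, a path $M_i$, and $t$. The set $C_3\cap B_3$ consists of $e$ and the two end edges of $C_3$. By (3.2), the values of $(\eps_1,\eps_2,\eps_3)$ are as follows.
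\[
\begin{array}{ll@{\qquad\qquad}ll}
A_3-s_3: & (0,0,0) & N_1,\ N_2,\ Z_3-t_3,\ t: & (1,1,1)\\
s_3: & (0,0,\ne0) & t_3: & (1,1,\ne1)\\
M_1: & (\ne1,1,1) & M_2: & (1,\ne1,1)
\end{array}
\]
Also, $t$ is not on $C_3$, by Lemma \ref{uncross}(ii). We shall use Lemma \ref{chain} in the following form.

\medskip
(2) Let $U$ be a union of $ij$-cells. Suppose that every colored edge of $C_i$ has an end in $U$, and no colored edge of $C_j$ does. Then some demand has exactly one end in $U$.

\medskip
Indeed, some row avoiding $e$ has exactly one colored edge with an end in $U$. Its middle cell is then outside $U$, and exactly one of its end cells is inside.

\medskip
For $i=1,2$, let $K_i$ be the $12$-cell containing $M_i$. By the table, $K_1\ne K_2$, and neither cell contains any of $x,t,s_3,t_3$. Applying (2) to $K_1$ and to $K_2$, we see that

\medskip
(3) there is a third demand $a_1a_2$, with $a_1\in K_1$ and $a_2\in K_2$.

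\medskip
So the demands are exactly $xt$, $s_3t_3$ and $a_1a_2$. For $i=1,2$, let $K_i'$ be the $i3$-cell containing $M_i$. We proceed by considering two cases.

\medskip
{\bf Case 1.} $s_3\notin K_i'$ for some $i$, say $i=1$.

On $K_1'$ we have $\eps_1\ne1$ and $\eps_3=1$, so $K_1'$ avoids $C_3$ and $t$. By (2), it contains an end of $a_1a_2$. This end is $a_1$, since $\eps_1(a_2)=1$.

Let $J$ and $J'$ be the $13$-cells containing $s_3$ and $t_3$, respectively. The table and the assumption of this case show that $J\cup J'$ avoids $C_1$. By (2), some demand has exactly one end in $J\cup J'$, and it can only be $a_1a_2$. As $a_1\in K_1'$ and $\eps_1(a_2)=1$, we get $a_2\in J'$.

The four sets
\[
N_1\cup(Z_3-t_3),\qquad K_1'\cup\{t\},\qquad J',\qquad A_3
\]
are connected and disjoint, and the first is adjacent to the other three. The demands $a_1a_2$, $t_3s_3$ and $xt$ join the last three in pairs. So $S_3$ is a minor.

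\medskip
{\bf Case 2.} $s_3\in K_1'\cap K_2'$.

Now $\eps_i=0$ and $\eps_3=1$ on $K_i'$ for $i=1,2$. Hence $(\eps_1,\eps_2)$ equals $(0,1)$ on $K_1$ and $(1,0)$ on $K_2$. Follow a path in $K_i'$ from $s_3$ to $M_i$, and let $R_i$ be its part before the first vertex in $K_i$. Then $R_i$ avoids $K_i$. It also avoids $K_{3-i}$ because $\eps_i=0$ on it, and it avoids $x$ because $\eps_3=1$ on it. Put
\[
P_1=N_1\cup N_2\cup Z_3,\qquad P_2=(A_3-x)\cup R_1\cup R_2.
\]
Both sets are connected. We have $\eps_1=\eps_2=1$ on $P_1\cup\{t\}$, whereas each vertex of $P_2$ has $\eps_1=0$ or $\eps_2=0$. So the six sets $P_1,P_2,K_1,K_2,\{x\},\{t\}$ are disjoint.

Each $P_i$ is adjacent to each $K_j$. The vertex $x$ is adjacent to $P_1$ and $P_2$, and $t$ is adjacent to $K_1$ and $K_2$. The demands $t_3s_3$, $a_1a_2$ and $xt$ join $P_1$ to $P_2$, $K_1$ to $K_2$, and $x$ to $t$. So $W$ is a minor. \qed

\medskip
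We can now put the three kinds of obstructions together.

\medskip
{\bf Proof of Theorem \ref{main}.} The conditions are necessary, because exactness is closed under minors. For sufficiency, by (3.1) it is enough to find one of the stated minors in every critical pair of the respective kind.

(i) Suppose there are at most three demands. If $d=1$, then Theorem \ref{thin} gives an odd star or an odd circuit, and the only such pair with at most three demands is $S_3$. If $d\ge2$, then Theorem \ref{fat1} or Theorem \ref{fat2} gives $S_3$ or $W$.

(ii) Suppose $G$ is a cactus. Two paths with the same ends differ only in the side that they take of certain circuits of $G$. By Lemma \ref{uncross}(i), two rows with the same demand differ in exactly one circuit. If $C,C',C''$ were three such rows, then $C'$ and $C''$ would differ from $C$ in distinct circuits, and hence from each other in two. So each demand has at most two rows. Thus $d=1$ by Lemma \ref{many}, and Theorem \ref{thin} applies. \qed

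\medskip
{\bf Proof of Theorem \ref{general}.} By (3.1), there is a critical pair with no odd star, odd circuit or $W$ as a minor. By Theorem \ref{thin}, its core is fat. By Theorems \ref{fat1} and \ref{fat2}, it has at least four demands. Each demand has at least three rows by Lemma \ref{many}, and no row belongs to two demands. Hence $n\ge12$. The last assertion follows, since each of the three known fat cores has at most $10$ elements. \qed

\end{document}
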